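\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{runexa}{Running example part}

\newcommand{\om}{\omega}
\newcommand{\som}{\omega^{+}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ut}{\mathrm{e}}
\newcommand{\ld}{\backslash}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{Small Countermodels in the Time Warp Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Residuated lattices, time warps, decision procedures, co-NP-completeness}

\begin{abstract}
Time warps are the join-preserving maps on the chain $\som=\om\cup\{\om\}$.
They form an involutive residuated lattice, whose equational theory was proved
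decidable by van Gool, Guatto, Metcalfe, and Santschi. We give a short,
self-contained proof of this theorem. Evaluating an equation at a point uses
only quadratically many elements of $\som$. Restricting a countermodel to these
elements and a sparse infinite tail produces a countermodel that belongs to an
explicit finite list. The same argument shows that the equational theory is
co-NP-complete, which answers a question left open by those authors.
\end{abstract}

\maketitle

\section{Introduction}

In a type system with graded modalities, comparing two types comes down to
comparing their gradings, so a type checker must be able to reason about the
algebra that the gradings form. In the system of Guatto~\cite{Gua18}, the
gradings record the rate at which a program produces data. They are the
\emph{time warps}: the maps from $\som=\om\cup\{\om\}$ to itself that preserve
all joins.

The set $W$ of time warps is closed under composition and under pointwise binary
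meets and joins. It also carries two \emph{residuals}: $f\ld h$ is the largest
$g$ with $fg\le h$, and $h/g$ is the largest $f$ with $fg\le h$. Let $p$ be the
predecessor time warp, $p(a):=\bigvee\{m\in\om\mid m<a\}$, and put
$f^\star:=f\ld p$. The \emph{time warp algebra} is
\[
\W:=\langle W,\wedge,\vee,\circ,{}^\star,\id\rangle ,
\]
and both residuals are term operations of this algebra.

Van Gool, Guatto, Metcalfe, and Santschi proved that the equational theory of
$\W$ is decidable~\cite{GGMS24}, having earlier treated time warps as a bounded
residuated lattice~\cite{GGMS21}. These are the only proofs that we know of. The
later and simpler one reduces an equation to a normal form, closes a set of
formal samples under saturation rules, and proves that this closure is finite.
It then imposes twelve families of constraints on the samples, shows that their
solutions, called diagrams, are exactly the partial descriptions of valuations
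that are needed, and appeals to the decidability of the first-order theory of
$\som$. Both the normal form and the saturation can be exponentially large, and
the exact complexity of the problem is left open in~\cite[Section~5]{GGMS24}.

In this paper, we shrink a given countermodel directly. Any infinite set
$A\subseteq\som$ containing $0$ and $\om$ is a copy of $\som$, so a time warp
can be restricted to $A$ by rounding its values down. If $A$ contains the few
points used in computing the failure of an equation, then the equation still
fails after restriction. If the remaining points of $A$ are suitably spread out,
then the restricted time warps have short descriptions. A finite search
therefore decides the equation. Since every map that we construct is already a
time warp, we never have to characterize the partial maps that extend to time
warps. The proof needs no normal form, no diagrams, and no other decidability
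result. It also places the problem in co-NP.

Several ingredients come from earlier work. Retaining only the points visited by
a computation is the idea behind the decision procedure of Holland and McCleary
for $\ell$-groups~\cite{HM79}. It also underlies~\cite{GGMS21,GGMS24} and the
results on distributive $\ell$-monoids and $\ell$-pregroups
in~\cite{CGMS22,GG23}. The two formulas for ${}^\star$ in Section~\ref{sec:algebra}
are variants of formulas in~\cite{GGMS24} and~\cite{GGMS21}, and we prove both in
full. The choice of a sparse tail is an elementary case of Ramsey's method of
passing to a homogeneous subset~\cite{Ram30}. Our contribution is to use the
second formula as an evaluation rule and to combine it with restriction to an
infinite subchain.

\subsection*{Overview of the paper}
Section~\ref{sec:algebra} describes the operation ${}^\star$ and the time warps
over which we will search. Section~\ref{sec:decidability} bounds the size of a
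countermodel (Proposition~\ref{prop:small}) and deduces decidability
(Theorem~\ref{thm:decidable}). Section~\ref{sec:complexity} establishes
co-NP-completeness (Theorem~\ref{thm:conp}). Section~\ref{sec:concluding} adds
the constants $\bot$ and $\top$ and interprets the proof in terms of binary
relations.

\section{The Time Warp Algebra}\label{sec:algebra}

In this section, we collect the facts about time warps that the proof requires.
Throughout, $P:=\om\setminus\{0\}$, and we adopt the convention that $\om+i=\om$
for $i\in\om$.

A map $f\colon\som\to\som$ is a time warp exactly when it is monotone, $f(0)=0$,
and $f(\om)=\bigvee_{n\in\om}f(n)$. Each element of $\som$ is a join of elements
of $P$, so for time warps $f$ and $g$,
\begin{equation}\label{eq:order}
f\le g\iff \text{for all $m,n\in P$, if $m\le f(n)$, then $m\le g(n)$.}
\end{equation}
Our first lemma is a variant of the description of ${}^\star$
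in~\cite[Section~2]{GGMS24}.

\begin{lem}\label{lem:star}
Let $f$ be a time warp. Then $f^\star(a)=\bigvee\{m\in\om\mid f(m)<a\}$ for all
$a\in\som$. In particular, for all $m,n\in P$,
\begin{equation}\label{eq:star}
m\le f^\star(n)\iff f(m)<n.
\end{equation}
\end{lem}

\begin{proof}
Put $r(a):=\bigvee\{m\in\om\mid f(m)<a\}$. Then $r$ is a time warp, because
$f(m)<\bigvee X$ holds exactly when $f(m)<a$ for some $a\in X$. As $f$ is
monotone, \eqref{eq:star} holds with $r$ in place of $f^\star$. Now let $g$ be
any time warp. Since $f(g(n))=\bigvee\{f(m)\mid m\in P,\ m\le g(n)\}$,
\begin{align*}
fg\le p
&\iff f(g(n))\le n-1\text{ for all }n\in P\\
&\iff f(m)<n\text{ for all $m,n\in P$ with $m\le g(n)$}\\
&\iff g\le r,
\end{align*}
where the last step uses \eqref{eq:order}. Hence $r=f\ld p=f^\star$.
\end{proof}

By \eqref{eq:order} and \eqref{eq:star}, the operation ${}^\star$ reverses the
order and satisfies $f^{\star\star}=f$, as is known in greater
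generality~\cite{EGHK18,San20}. It therefore exchanges meets and joins. It also
follows that
\[
fg\le p\iff g\le f^\star\iff f\le g^\star\iff gf\le p .
\]
Thus $fg\le h$ is equivalent to $h^\star fg\le p$, and in turn to
$gh^\star f\le p$. This gives $f\ld h=(h^\star f)^\star$ and
$h/g=(gh^\star)^\star$. Since also $p=\id^\star$, the residuals and $p$ can be
eliminated from any equation with a linear increase in size.

The next lemma computes $(fg)^\star$ from $f^\star$, $g^\star$, and the single
value $f(\om)$. As $(fg)^\star=g^\star/f$, it is a pointwise form of the identity
for the residual $/$ in~\cite[Lemma~5(b)]{GGMS21}.

\begin{lem}\label{lem:product}
For all time warps $f,g$ and all $a\in\som$,
\[
(fg)^\star(a)=
\begin{cases}
0 & \text{if }a=0,\\
\om & \text{if }f(\om)<a,\\
g^\star(f^\star(a)+1) & \text{otherwise.}
\end{cases}
\]
\end{lem}

\begin{proof}
The first two cases are immediate from Lemma~\ref{lem:star}. In the third, let
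$c\in\som$ be least such that $a\le f(c)$. Then $c>0$, and $f(b)<a\iff b<c$ for
all $b\in\som$. By Lemma~\ref{lem:star}, we get
$f^\star(a)=\bigvee\{m\in\om\mid m<c\}$, so that $f^\star(a)+1=c$, and
$(fg)^\star(a)=\bigvee\{m\in\om\mid g(m)<c\}=g^\star(c)$.
\end{proof}

Finally, for $k\in P$, call a time warp $f$ \emph{$k$-regular} if
$f(0),\dots,f(k)\in\{0,\dots,k,\om\}$ and there is a \emph{slope}
$\ell\in\{0,1\}$ such that
\[
f(k+i)=f(k)+\ell i\quad\text{for all }i\in\om .
\]
For instance, $\id$ is $k$-regular. The $k$-regular time warps are finite in
number and can be listed: choose a slope and any sequence
$0=f(0)\le\dots\le f(k)$ in $\{0,\dots,k,\om\}$. From these data we can compute
$f(a)$ for any $a\in\som$. We can also compute $f^\star(a)$, since
Lemma~\ref{lem:star} gives
\begin{equation}\label{eq:regular}
f^\star(a)=
\begin{cases}
\bigvee\{m<k\mid f(m)<a\} & \text{if }a\le f(k),\\
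a+k-f(k)-1 & \text{if }f(k)<a<\om\text{ and }\ell=1,\\
\om & \text{otherwise.}
\end{cases}
\end{equation}

\section{Decidability via Restrictions}\label{sec:decidability}

In this section, we show that an equation that fails in $\W$ already fails for
$k$-regular time warps, where $k$ depends only on the size of the equation.

\emph{Terms} are built from variables and the constant $\ut$ using $\wedge$,
$\vee$, $\cdot$, and ${}'$. A \emph{valuation} $\theta$ assigns a time warp to
each variable. It determines a time warp $\sem{u}$ for each term $u$, with $\ut$,
$\cdot$, and ${}'$ read as $\id$, composition, and ${}^\star$. We write
$\W\models s\approx t$ if $\sem{s}=\sem{t}$ under every valuation. The
\emph{size} $|u|$ of a term is the number of nodes in its syntax tree. For the
rest of the section, we fix an equation $s\approx t$ and put $N:=|s|+|t|$.

We first describe how to evaluate this equation at a point. A \emph{query} about
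a term $u$ asks for either $\sem{u}(b)$ or $\sem{u}^\star(b)$, and $b\in\som$ is
its \emph{argument}. Queries about variables and $\ut$ are answered directly. All
others are answered recursively by the following rules, which hold under every
valuation by Section~\ref{sec:algebra}:
\begin{equation}\label{eq:rules}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
u & \sem{u}(b) & \sem{u}^\star(b)\\ \hline
v\wedge w & \min\{\sem{v}(b),\sem{w}(b)\} & \max\{\sem{v}^\star(b),\sem{w}^\star(b)\}\\
v\vee w & \max\{\sem{v}(b),\sem{w}(b)\} & \min\{\sem{v}^\star(b),\sem{w}^\star(b)\}\\
v' & \sem{v}^\star(b) & \sem{v}(b)\\
vw & \sem{v}(\sem{w}(b)) &
\begin{cases}
0 & \text{if }b=0,\\
\om & \text{if }\sem{v}(\om)<b,\\
\sem{w}^\star(\sem{v}^\star(b)+1) & \text{otherwise.}
\end{cases}
\end{array}
\end{equation}
For a valuation $\theta$ and $a\in\om$, the \emph{run} for $(\theta,a)$ is the
following computation.
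\begin{enumerate}
\item[(R1)] For each subterm $u$ of $s$ or $t$, in order of increasing size,
query $\sem{u}(\om)$ and store the answer.
\item[(R2)] Query $\sem{s}(a)$ and $\sem{t}(a)$.
\end{enumerate}
Whenever the test $\sem{v}(\om)<b$ is reached, $\sem{v}(\om)$ has already been
stored and is simply looked up. Each rule therefore makes at most one query about
each immediate subterm, so a query about $u$ generates at most $|u|$ queries,
itself included. Hence \emph{a run makes at most $N^2+N$ queries}.

\begin{runexa}
Consider the equation $(xx)'\approx x'x'$, the valuation $\theta(x)=f$ with
$f(n)=10n$, and the point $a=101$. Every query in (R1) has argument and answer
$\om$. In (R2), we find
\[
\sem{(xx)'}(101)=f^\star(f^\star(101)+1)=f^\star(11)=1
\quad\text{and}\quad
\sem{x'x'}(101)=f^\star(10)=0 .
\]
The equation fails, and the only finite arguments and answers are
$0,1,10,11,101$.
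\end{runexa}

Next, we discard points that the run does not use. A \emph{scale} is an infinite
set $A\subseteq\som$ containing $0$ and $\om$. Given a scale $A$, let
$\iota\colon\som\to\som$ enumerate $A$ in increasing order, and put
$\pi(b):=\max\{n\in\som\mid\iota(n)\le b\}$. Then $\iota$ and $\pi$ are time
warps, $\pi\iota=\id$, and $\iota\pi(b)=b$ for $b\in A$. Moreover,
\begin{equation}\label{eq:adjoint}
\iota(n)\le b\iff n\le\pi(b)\qquad\text{for all }n,b\in\som .
\end{equation}
The \emph{restriction} of a time warp $f$ to $A$ is the time warp
$f_A:=\pi f\iota$. Note that $\id_A=\id$.

\begin{lem}\label{lem:restrict}
Let $A$ be a scale, $f$ a time warp, $b\in A$, and $c\in\som$.
\begin{enumerate}
\item[\rm(a)] $c<b\iff\pi(c)<\pi(b)$.
\item[\rm(b)] If $c+1\in A$, then $\pi(c+1)=\pi(c)+1$.
\item[\rm(c)] $f_A(\pi(b))=\pi(f(b))$ and $(f_A)^\star(\pi(b))=\pi(f^\star(b))$.
\end{enumerate}
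\end{lem}

\begin{proof}
Part (a) follows from \eqref{eq:adjoint} and $\iota\pi(b)=b$. Part (b) is trivial
for $c=\om$, and holds for finite $c$ because then
$\pi(c)=|A\cap\{1,\dots,c\}|$. The first equality in (c) also follows from
$\iota\pi(b)=b$. Applied to $f^\star$, it yields the second, provided that
$(f^\star)_A=(f_A)^\star$. This holds by \eqref{eq:order}, since for $m,n\in P$,
by \eqref{eq:star} and \eqref{eq:adjoint},
\begin{align*}
m\le(f^\star)_A(n)
&\iff\iota(m)\le f^\star(\iota(n))
\iff f(\iota(m))<\iota(n)\\
&\iff f_A(m)<n
\iff m\le(f_A)^\star(n).\qedhere
\end{align*}
\end{proof}

Given a valuation $\theta$, let $\theta_A$ be the valuation
$x\mapsto\theta(x)_A$. Write $\sem{u}_A$ for the value of a term $u$ under
$\theta_A$, and $\sem{u}_A^\star$ for $(\sem{u}_A)^\star$. Restriction does not
preserve composition, so $\sem{u}_A$ need not be the restriction of $\sem{u}$.
It does, however, preserve any run that stays inside $A$.

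\begin{lem}\label{lem:transfer}
Let $A$ be a scale containing the argument of every query in the run for
$(\theta,a)$. Then $\sem{s}_A(\pi(a))=\pi(\sem{s}(a))$ and
$\sem{t}_A(\pi(a))=\pi(\sem{t}(a))$.
\end{lem}

\begin{proof}
We show by induction on $u$ that if the run queries $\sem{u}(b)$ or
$\sem{u}^\star(b)$, then, respectively,
\[
\sem{u}_A(\pi(b))=\pi(\sem{u}(b))
\quad\text{or}\quad
\sem{u}_A^\star(\pi(b))=\pi(\sem{u}^\star(b)).
\]
For variables and $\ut$, this is Lemma~\ref{lem:restrict}(c). For other terms, we
apply \eqref{eq:rules} to both $\theta$ and $\theta_A$. The first three rows
follow at once from the induction hypothesis, since $\pi$ preserves $\min$ and
$\max$. For a query $\sem{vw}(b)$, two applications of the induction hypothesis
give
\[
\sem{v}_A\bigl(\sem{w}_A(\pi(b))\bigr)
=\sem{v}_A\bigl(\pi(\sem{w}(b))\bigr)
=\pi\bigl(\sem{v}(\sem{w}(b))\bigr).
\]
Finally, consider a query $\sem{vw}^\star(b)$. As $\sem{v}(\om)$ is queried in
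(R1), the induction hypothesis gives $\sem{v}_A(\om)=\pi(\sem{v}(\om))$. So, by
Lemma~\ref{lem:restrict}(a),
\[
b=0\iff\pi(b)=0
\qquad\text{and}\qquad
\sem{v}(\om)<b\iff\sem{v}_A(\om)<\pi(b).
\]
The same case of the rule therefore applies to $\theta$ at $b$ and to $\theta_A$
at $\pi(b)$. In the first two cases we are done, as $\pi$ fixes $0$ and $\om$. In
the third, the run queries $c:=\sem{v}^\star(b)$ and then $\sem{w}^\star(c+1)$,
so $c+1\in A$. By the induction hypothesis and Lemma~\ref{lem:restrict}(b),
\[
\sem{w}_A^\star\bigl(\sem{v}_A^\star(\pi(b))+1\bigr)
=\sem{w}_A^\star(\pi(c)+1)
=\sem{w}_A^\star(\pi(c+1))
=\pi\bigl(\sem{w}^\star(c+1)\bigr).\qedhere
\]
\end{proof}

Lemma~\ref{lem:transfer} prescribes only finitely many points of $A$. We choose
the others so as to make the restrictions regular.

\begin{lem}\label{lem:tail}
Let $F$ be a finite set of time warps, and let $S\subseteq\om$ be a $k$-element
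set containing $0$. Then there is a scale $A$, whose $k$ least elements form $S$,
such that $f_A$ is $k$-regular for every $f\in F$.
\end{lem}

\begin{proof}
By the pigeonhole principle, there is an infinite set $B\subseteq\om$ such that,
for each $f\in F$, the inequality $b\le f(b)$ holds either for all $b\in B$ or
for none. List $S$ as $\iota(0)<\dots<\iota(k-1)$. For $n=k,k+1,\dots$ in turn,
choose $\iota(n)\in B$ above $\iota(n-1)$ such that for each $f\in F$:
\begin{enumerate}
\item[(i)] if $f$ is eventually constant on $\om$, then $f(\iota(n))=f(\om)$ and
$\iota(n)$ exceeds every finite value of $f$;
\item[(ii)] otherwise, $f(\iota(n-1))<\iota(n)$ and $\iota(n-1)\le f(\iota(n))$.
\end{enumerate}
Every sufficiently large element of $B$ will do. Indeed, in case (i) the range of
$f$ is finite, and in case (ii) the values of $f$ on $\om$ are finite and
unbounded. Let $A:=\{\iota(n)\mid n\in\om\}\cup\{\om\}$.

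In case (i), all values of $f_A$ lie in $\{0,\dots,k-1,\om\}$, and
$f_A(n)=\pi(f(\om))$ for $n\ge k$. So $f_A$ is $k$-regular with slope $0$. In
case (ii), we have $\iota(n-1)\le f(\iota(n))<\iota(n+1)$ for $k\le n<\om$. Thus
$f_A(n)=n$ if $\iota(n)\le f(\iota(n))$, and $f_A(n)=n-1$ if not. By the choice
of $B$, the same alternative holds for all these $n$. So $f_A$ is $k$-regular
with slope $1$.
\end{proof}

\begin{runexa}
Take $F=\{f\}$ and $S=\{0,1,10,11,101\}$, and let $\iota(n)=100^n$ for $n\ge5$.
The restriction $g:=f_A$ has the values $0,2,3,4,4,5,6,7,\dots$ and is
$5$-regular. The equation now fails at $\pi(101)=4$, where $(gg)^\star(4)=1$ and
$g^\star(g^\star(4))=0$.
\end{runexa}

The last two lemmas combine to give the desired bound.

\begin{prop}\label{prop:small}
Let $k:=(N+1)^2$. Then $\W\not\models s\approx t$ if, and only if,
$\sem{s}(a)\ne\sem{t}(a)$ for some $a<k$ and some assignment of $k$-regular time
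warps to the variables of $s$ and $t$.
\end{prop}

\begin{proof}
The right-to-left direction is trivial. Conversely, suppose that
$\sem{s}\ne\sem{t}$ under a valuation $\theta$, and choose $a\in\om$ with
$\sem{s}(a)\ne\sem{t}(a)$. Consider the arguments of the queries in the run for
$(\theta,a)$, together with $0$, $\sem{s}(a)$, and $\sem{t}(a)$. There are at
most $N^2+N+3\le k$ of these points, as $N\ge2$. Hence the finite ones lie in
some $k$-element set $S\subseteq\om$.

Lemma~\ref{lem:tail} provides a scale $A$, whose $k$ least elements form $S$,
such that $\theta_A(x)$ is $k$-regular for every variable $x$ of $s$ and $t$. As
$a\in S$, we have $\pi(a)<k$. By Lemma~\ref{lem:transfer} and the injectivity of
$\pi$ on $A$,
\[
\sem{s}_A(\pi(a))=\pi(\sem{s}(a))\ne\pi(\sem{t}(a))=\sem{t}_A(\pi(a)).\qedhere
\]
\end{proof}

In particular, we recover the result of~\cite{GGMS24} that equations need only be
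tested on time warps that are eventually constant or eventually of the form
$n\mapsto n+d$. Moreover, the finitely many assignments and points in
Proposition~\ref{prop:small} can be listed. For each of them, the run can be
carried out effectively, using \eqref{eq:regular} and \eqref{eq:rules}. This
proves the theorem of van Gool, Guatto, Metcalfe, and Santschi.

\begin{thm}\label{thm:decidable}
The time warp algebra $\W$ has a decidable equational theory.
\end{thm}

\section{Computational Complexity}\label{sec:complexity}

In this section, we observe that Proposition~\ref{prop:small} also determines the
complexity of the problem. The answer is the same as for
$\ell$-groups~\cite{GM16} and distributive $\ell$-monoids~\cite{CGMS22}. The
lower bound was already noted in~\cite{GGMS24} and goes back to the case of
distributive lattices~\cite{HRB87}. We include the standard reduction.

\begin{thm}\label{thm:conp}
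Deciding whether an equation holds in $\W$ is co-NP-complete.
\end{thm}

\begin{proof}
Let $N$ and $k$ be as in Proposition~\ref{prop:small}. A failure of $s\approx t$
is certified by a point $a<k$ and at most $N$ time warps, each given by a slope
and $k+1$ elements of $\{0,\dots,k,\om\}$. We check the certificate by carrying
out the run, which makes fewer than $k$ queries. By $k$-regularity and
\eqref{eq:regular}, a finite answer to a query about a variable or $\ut$ with
argument $b$ is at most $b+k$ if $b$ is finite, and at most $k$ if $b=\om$. The
only arithmetic in \eqref{eq:rules} is the addition of $1$. So no finite argument
or answer in the run exceeds $k^2$, and the check takes polynomial time.

For hardness, let $\varphi$ be a propositional formula in conjunctive normal form
in the variables $x_1,\dots,x_n$. Replace each literal $\neg x_i$ by a new
variable $y_i$ to obtain a lattice term $u$, and put
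$v:=\bigvee_{i=1}^n(x_i\wedge y_i)$. Since $u$ is monotone, $\varphi$ is
satisfiable exactly when some assignment in the two-element lattice gives $u=1$
and $v=0$, that is, when $u\wedge v\approx u$ fails in that lattice. All
non-trivial distributive lattices satisfy the same equations, so $\varphi$ is
unsatisfiable if, and only if, $\W\models u\wedge v\approx u$.
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

\subsection*{Extending the language}
The signature of~\cite{GGMS21} contains constants for the least time warp $\bot$,
which is identically $0$, and the greatest time warp $\top=\bot^\star$. The only
properties of the constant $\id$ used in Section~\ref{sec:decidability} and
Section~\ref{sec:complexity} are that it is $k$-regular for every $k$ and equal
to all of its restrictions. Both hold for $\bot$. Hence
Proposition~\ref{prop:small} and Theorems~\ref{thm:decidable} and~\ref{thm:conp}
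remain true, with the same proofs, when $\bot$ is added to the language. In
particular, the equational theory studied in~\cite{GGMS21} is also
co-NP-complete.

\subsection*{A relational reading}
In~\cite[Section~5]{GGMS24}, a time warp $f$ is identified with the relation
$\{(m,n)\in P^2\mid m\le f(n)\}$, and ${}^\star$ with taking the complement of
the converse. From this point of view, $f_A$ is just the relation induced on
$A\cap P$, up to renumbering. This explains why restriction commutes with
${}^\star$. We cannot take $A$ to be finite, because the variety generated by
$\W$ lacks the finite model property~\cite[Section~2]{GGMS24}. The sparse tail
keeps the underlying chain isomorphic to $\som$, while adding very little to the
description of a countermodel.

\end{document}
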